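\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Abelian fibrations and Hilbert Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety with Zariski-dense rational points over a finitely generated field of characteristic $0$, endowed with several fibrations in abelian varieties. We prove that $X$ has the weak Hilbert Property if every ramified cover of $X$ is branched along a divisor that is horizontal for one of the fibrations. This extends a theorem of Demeio on elliptic surfaces to varieties and fibers of any dimension, over the ground field and with no assumption on the Mordell--Weil groups of the fibers.

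We then show that, for K3 surfaces with two elliptic fibrations and split Picard group, the condition on covers is automatic unless the Picard lattice is $U\oplus E_8\oplus E_8$.
\end{abstract}

\section{Introduction}

The subject of this paper is Hilbert's irreducibility theorem on varieties that carry several fibrations in abelian varieties. The ground field $K$ is finitely generated of characteristic $0$, for instance a number field.

A smooth projective geometrically connected variety $X/K$ has the \emph{Hilbert Property} (HP) if $X(K)\setminus\bigcup_j\phi_j(Y_j(K))$ is Zariski-dense for all finite families of covers $\phi_j:Y_j\to X$ of degree $>1$; see \cite[Ch.~3]{Serre}. It has the \emph{weak Hilbert Property} (WHP) if this holds for all finite families of ramified covers. The two notions agree when $X_{\bar K}$ is simply connected. Our motivation is the following question, asked in \cite{CZ} for number fields.

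\begin{question}[Corvaja, Zannier]\label{q:CZ}
Does $X$ have the WHP whenever $X(K)$ is Zariski-dense?
\end{question}

Building on \cite{CZ}, Demeio \cite{Dem} proved that a surface over a number field with dense rational points and $n\geq2$ elliptic fibrations has the HP, provided that the complement of the curves contracted by all the fibrations is simply connected. Gvirtz-Chen and Mezzedimi \cite[Theorem 6.1]{GM1} adapted this to the WHP and to finitely generated fields. Demeio, Streeter and Winter \cite{DSW} gave a version for families of curves of genus at most one. In all these results the fibers are curves.

An \emph{abelian fibration} on $X$ is a dominant rational map $\pi:X\dashrightarrow B$, defined over $K$, whose generic fiber is birational to a torsor under a non-zero abelian variety over $K(B)$. Given abelian fibrations $\pi_i:X\dashrightarrow B_i$, we call a prime divisor of $X_{\bar K}$ \emph{horizontal} if it dominates at least one of the $B_i$. In Section~\ref{sec:main} we prove the following theorem.

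\begin{theorem}\label{thm:main}
Let $X/K$ be a smooth projective geometrically connected variety with abelian fibrations $\pi_1,\dots,\pi_n$. Suppose that
\begin{itemize}
\item[{\rm(H)}] the branch divisor of every ramified cover of $X_{\bar K}$ has a horizontal component.
\end{itemize}
If $X(K)$ is Zariski-dense, then $X$ has the WHP.

In particular, let $F$ be the union of the prime divisors that are not horizontal. If $F$ is closed, $X_{\bar K}\setminus F$ is simply connected and $X(K)$ is Zariski-dense, then $X$ has the HP.
\end{theorem}

For surfaces, the last assertion is Demeio's theorem. In the following cases there is no condition on covers left to check.

\begin{corollary}\label{cor:main}
Let $X/K$ be smooth, projective and geometrically connected, with $X(K)$ Zariski-dense.
\begin{enumerate}
\item[{\rm(a)}] If $X$ has Picard number $2$ over $K$ and has two distinct abelian fibrations that are morphisms onto normal projective varieties of positive dimension, then $X$ has the WHP.
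\item[{\rm(b)}] If $X$ is hyperk\"ahler and the classes of its Lagrangian fibrations over $K$ span $\NS(X)_\Q$, then $X$ has the HP.
\end{enumerate}
\end{corollary}

For hyperk\"ahler varieties with two Lagrangian fibrations over a number field, Gong \cite{Gong} has shown that rational points become dense over a finite extension. The fibration theorems of \cite{BFP,Jav,Pet} do not apply here, since they assume the HP for the fibers or for the base.

The proofs for elliptic fibrations rest on Merel's theorem, which gives the fiber through a general rational point a dense set of rational points. Two obstacles appear for fibers of higher dimension. Uniform boundedness of torsion is an open conjecture. Moreover, a point of infinite order may lie in a proper abelian subvariety of its fiber. We overcome the first obstacle by playing the fibrations against each other and applying the relative Manin--Mumford theorem of Gao and Habegger (Proposition~\ref{prop:nontorsion}). Unlikely intersections were used earlier to study finite orbits on doubly fibered varieties in \cite{CTZ,DT}. For the second obstacle we prove a uniform statement on abelian varieties inside a family of ramified covers (Proposition~\ref{prop:uniform}). The Hilbert irreducibility theorem for abelian varieties of \cite{CDJLZ} then takes the place of Faltings' theorem.

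In Section~\ref{sec:K3} we return to surfaces and determine when (H) is automatic for a K3 surface. Root lattices are taken negative definite, and $U$ is the hyperbolic plane.

\begin{theorem}\label{thm:K3}
Let $S/K$ be a K3 surface with at least two elliptic fibrations, such that $\Pic(S)=\Pic(S_{\bar K})$ is not isomorphic to $U\oplus E_8\oplus E_8$. If $S(K)$ is Zariski-dense, then $S$ has the HP.
\end{theorem}

This was known in Picard number $<10$, and otherwise outside a finite but non-explicit list of lattices \cite[Theorem B]{GM1}. For the remaining lattices the HP was known, for number fields, after a finite extension \cite{GM2}. The proof also settles \cite[Conjecture 1.4]{GM1} for elliptic K3 surfaces in characteristic $0$.

We do not remove (H) altogether. In arbitrary dimension, replacing it by the mere transitivity of the fibrations would solve the Inverse Galois Problem (Remark~\ref{rmk:IGP}). For K3 surfaces, Theorem~\ref{thm:K3} leaves open the lattice $U\oplus E_8\oplus E_8$, where (H) does fail, and the case of a non-trivial Galois action on the Picard group.

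\section{Background}

Here we fix our conventions and state the results from the literature on which the proofs depend.

\paragraph{Notation}
We fix an embedding $\bar K\subset\C$. A \emph{cover} is a finite surjective morphism of normal integral varieties. It is \emph{ramified} if it is not \'etale. By purity, the branch locus of a cover of a smooth variety is a divisor. A \emph{coset} in an abelian variety is a translate of an abelian subvariety. Elliptic fibrations are not required to have a section.

\paragraph{Decomposition groups}
Let $L/K(X)$ be a finite Galois extension with group $G$, and let $X^\circ\subset X$ be a dense open subset over which it is unramified. A point $P\in X^\circ(K)$ has a decomposition group $D_P\subset G$, defined up to conjugation. The point $P$ lifts to a $K$-point of the cover with function field $L^D$ if and only if a conjugate of $D_P$ lies in $D$.

\paragraph{Abelian varieties}
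We use the following three theorems.

\begin{theorem}[Corvaja, Demeio, Javanpeykar, Lombardo, Zannier]\label{thm:CDJLZ}
Let $A/K$ be an abelian variety and $\Omega\subset A(K)$ a Zariski-dense subgroup. Given finitely many ramified covers of $A$, there is a finite index coset in $\Omega$ none of whose points lifts to a $K$-point of one of the covers.
\end{theorem}
\begin{proof}See \cite[Theorem 1.3]{CDJLZ}.\end{proof}

\begin{theorem}[Gao, Habegger]\label{thm:GH}
Let $\cA\to B$ be an abelian scheme of relative dimension $g$ over a smooth irreducible variety over $\bar K$. Let $\sigma$ be a section whose multiples are Zariski-dense in $\cA$. If $g>\dim B$, then the points $b\in B(\bar K)$ at which $\sigma(b)$ is torsion are not Zariski-dense.
\end{theorem}
\begin{proof}Apply \cite[Theorem 1.1]{GH} to $\sigma(B)$.\end{proof}

\begin{theorem}[Kawamata]\label{thm:Kaw}
Let $V\to A$ be a ramified cover of an abelian variety over an algebraically closed field of characteristic $0$. There are a proper abelian subvariety $C\subset A$, a cover $V_0\to A/C$ with $V_0$ of general type, and an \'etale cover $\tilde V\to V$, such that $\tilde V\to A/C$ factors through $V_0$.
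\end{theorem}
\begin{proof}See \cite[Theorem 13]{Kaw}. There $\tilde V$ is the product of $V_0$ and an \'etale cover of $C$, so $C=A$ would force $V\to A$ to be \'etale.\end{proof}

\paragraph{Heights}
Let $A$ be an abelian variety of dimension $g\geq 1$ over an algebraically closed field $\kappa$ of characteristic $0$, with a symmetric ample class $H$. Let $M$ be an abelian variety over $\overline{\kappa(A)}$. Choose a cover $W\to A$ such that $M$ is defined over $\kappa(W)$ and has semistable reduction in codimension $1$, and let $\omega$ be the determinant of its Hodge bundle. The stable height
\[
h(M)=(\omega\cdot H^{g-1})/\deg(W\to A)
\]
does not depend on $W$. It is invariant under isogeny, because in characteristic $0$ an isogeny induces an \'etale map of N\'eron models. It is positive unless $M$ is defined over $\kappa$, because $\omega$ is ample on the minimal compactification of the moduli space \cite[Ch.~V]{FC}. Let $\gamma$ be a $\kappa$-automorphism of $\overline{\kappa(A)}$ that extends the pull-back by $[l]:A\to A$. Since $[l]^*H=l^2H$ and $\deg[l]=l^{2g}$, the projection formula gives
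\begin{equation}\label{eq:height}
h(\gamma M)=l^2\,h(M).
\end{equation}

\section{Hilbert Property for varieties with abelian fibrations}\label{sec:main}

Put $k=K(X)$ and $k_i=K(B_i)$, and let $\bar k_i$ be the algebraic closure of $k_i$ inside $\bar k$. Then $k$ is the function field of a torsor $T_i$ under an abelian variety $A_i/k_i$.

We call the fibrations \emph{transitive} if the fields $\bar K(B_i)\subset\bar K(X)$ intersect in $\bar K$. In that case $\bigcap_i\bar k_i=\bar K$. Indeed, the minimal polynomial over $\bar K(X)$ of an element of $\bigcap_i\bar k_i$ has its coefficients in every $\bar K(B_i)$.

Let $L/k$ be a finite Galois extension with group $G$. Let $N_i\subset G$ be the normal subgroup generated by the inertia groups above the prime divisors of $T_i$, and put $N=N_1\cdots N_n$. We deduce Theorem~\ref{thm:main} from the following statement, which does not involve (H).

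\begin{theorem}\label{thm:galois}
Suppose that the fibrations are transitive and that $X(K)$ is Zariski-dense. Then the rational points $P$ with $D_P\supset N$ are Zariski-dense.
\end{theorem}

Choose a closed point of $T_i$, of degree $d_i$, with geometric points $t_1,\dots,t_{d_i}$. Define
\[
\alpha_i:T_i\to A_i,\quad \alpha_i(x)=\sum_j(x-t_j),
\qquad
\varphi_{i,m}:T_i\to T_i,\quad\varphi_{i,m}(x)=x+m\alpha_i(x).
\]
If we take a zero of $\alpha_i$ as the origin of $T_i$ over $\bar k_i$, then $\varphi_{i,m}$ becomes multiplication by $1+md_i$. For each $m\geq1$ we extend $\varphi_{i,m}^*:k\to k$ to an automorphism $\gamma_{i,m}$ of $\bar k$ over $\bar k_i$. A product of such automorphisms fixes $\bar K$ and maps $k$ into $k$. Hence it induces a dominant rational self-map of $X$ defined over $K$.

\subsection{Specializations of infinite order}

In this subsection we keep the hypotheses of Theorem~\ref{thm:galois}.

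\begin{lemma}\label{lem:separate}
Let $\mathcal M$ be a finite set of abelian varieties over $\bar k$, none of them defined over $\bar K$. There are products $\gamma_0,\gamma_1,\gamma_2,\dots$ of the $\gamma_{i,m}$ such that $\gamma_aM$ and $\gamma_{a'}M'$ are not isogenous whenever $a\neq a'$ and $M,M'\in\mathcal M$.
\end{lemma}

\begin{proof}
Fix $i$ and an abelian variety $M/\bar k$. If $M$ is defined over $\bar k_i$, then $\gamma_{i,m}M\cong M$ for all $m$. Otherwise the $\gamma_{i,m}M$, $m\geq1$, are pairwise non-isogenous, by \eqref{eq:height} with $\kappa=\bar k_i$. If $M$ is defined over every $\bar k_i$, then its moduli point, for any polarization, is defined over $\bigcap\bar k_i=\bar K$. So for each $M\in\mathcal M$ the second case occurs for some $i$.

By induction it suffices, given a finite set $\mathcal E$ of isogeny classes, to find $\gamma$ such that no $\gamma M$ with $M\in\mathcal M$ lies in $\mathcal E$. Apply $\gamma_{1,m_1},\dots,\gamma_{n,m_n}$ in turn. At step $i$, choose $m_i$ so that each of the current varieties that is not defined over $\bar k_i$ is sent outside $\mathcal E$. The others are unchanged. Every $M\in\mathcal M$ is moved at least once, and it lies outside $\mathcal E$ after its last move.
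\end{proof}

A \emph{marked variety} is a pair $(M,\sigma)$, where $M$ is an abelian variety over $\bar k$ and $\sigma\in M(\bar k)$ has infinite order. It spreads out to an abelian scheme with a section over a finite \'etale cover $X'$ of a dense open subset $X^\circ\subset X$. We say that $\sigma$ \emph{survives} at $P\in X^\circ(K)$ if its values at all points of $X'(\bar K)$ above $P$ have infinite order.

\begin{proposition}\label{prop:nontorsion}
Given finitely many marked varieties, the rational points at which all of them survive are Zariski-dense.
\end{proposition}

\begin{proof}
Suppose on the contrary that, at every $K$-point of some dense open set $X^\circ$, one of them fails to survive. We may replace each $M$ by a simple quotient in which $\sigma$ has infinite order.

Suppose that $M$ comes from an abelian variety $M_0/\bar K$, so that $\sigma$ is a morphism $X'\to M_0$. The points of $X'$ above $X^\circ(K)$ have bounded degree, and $M_0$ has only finitely many torsion points of bounded degree. Hence $\sigma$ survives outside a proper closed subset. After shrinking $X^\circ$, we may therefore assume that no $M$ in our list is defined over $\bar K$. We also enlarge the list so that it is stable under $\Gal(\bar k/k)$, and we spread it out over a single Galois cover $X'\to X^\circ$. Then, at each point of $X'(\bar K)$ above $X^\circ(K)$, some $\sigma$ of the list is torsion.

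Let $d=\dim X$, take $\gamma_0,\dots,\gamma_d$ as in Lemma~\ref{lem:separate}, and let $w_a$ be the rational self-map of $X$ induced by $\gamma_a$. Choose a finite \'etale cover $X''$ of a small dense open subset of $X$, whose function field contains all the fields $\gamma_a(K(X'))$. Then $\gamma_a$ defines a morphism $\tilde w_a:X''\to X'$ above $w_a$, and $\gamma_a(M,\sigma)=\tilde w_a^*(M,\sigma)$.

The points $x\in X''(\bar K)$ above $X(K)$ are Zariski-dense. For each such $x$ and each $a$, the point $\tilde w_a(x)$ lies above a $K$-point of $X^\circ$. So there is a pair $(M_a,\sigma_a)$ in the list such that $\gamma_a\sigma_a$ is torsion at $x$. One and the same choice of $d+1$ pairs works on a Zariski-dense subset of some geometric component of $X''$. On that subset the section
\[
(\gamma_0\sigma_0,\dots,\gamma_d\sigma_d)\quad\text{of}\quad\gamma_0M_0\times\dots\times\gamma_dM_d
\]
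is torsion. The factors are simple and pairwise non-isogenous, and each coordinate has infinite order. Hence the multiples of this section are Zariski-dense. The product has dimension greater than $d$, which contradicts Theorem~\ref{thm:GH}.
\end{proof}

The next lemma is a variant of N\'eron's specialization argument.

\begin{lemma}\label{lem:persist}
Suppose that $(M,\sigma)$ survives at $P\in X^\circ(K)$. There is a finite Galois extension $L'/k$, unramified over $X^\circ$, such that $\sigma$ survives at every $Q\in X^\circ(K)$ whose decomposition group in $\Gal(L'/k)$ contains a conjugate of that of $P$.
\end{lemma}

\begin{proof}
Mordell--Weil groups over finitely generated fields are finitely generated. So there is a prime $\ell$ such that, for each closed point $x\in X'$ above $P$, the group $M_x(K(x))$ has no element of order $\ell$ and $\sigma(x)$ is not divisible by $\ell$ in it. Let $L'$ split the \'etale covers $X'$, $M[\ell]$ and $[\ell]^{-1}\sigma$ of $X^\circ$.

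The two conditions say that the stabilizer in $D_P$ of any geometric point $x$ of the fiber of $X'$ fixes no point of $M[\ell]\setminus\{0\}$ or of $[\ell]^{-1}\sigma$ above $x$. They therefore hold for any larger group, and so they hold at $Q$. They imply that $\sigma$ survives at $Q$, since a torsion point of order prime to $\ell$ is divisible by $\ell$.
\end{proof}

\subsection{Abelian varieties in ramified covers}

For a single cover, stronger results than the following one are due to Yamanoi \cite{Yam}. We need uniformity in a family whose special fibers may have extra abelian subvarieties. The auxiliary section in the proof is an algebraic form of a device of Noguchi, Winkelmann and Yamanoi \cite{NWY}, and the first reduction goes back to Bogomolov \cite{Bog}.

\begin{proposition}\label{prop:uniform}
Let $\cA\to B$ be an abelian scheme over an integral variety over $\bar K$, with a relatively very ample line bundle $H$. Let $\psi:\cV\to\cA$ be a finite surjective morphism with $\cV$ normal. Suppose that every component of the geometric generic fiber of $\cV$ is a ramified cover of the geometric generic fiber of $\cA$. Then there are a dense open subset $B^\circ\subset B$ and a constant $c$ with the following property. If $b\in B^\circ(\bar K)$ and $f:Z'\to\cV_b$ is a morphism from an abelian variety, then $\psi f(Z')$ lies in a translate of a proper abelian subvariety of $\cA_b$ of degree at most $c$.
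\end{proposition}

\begin{proof}
``Bounded'' will mean bounded independently of $b$ and $f$. We may freely replace $B$ by an \'etale cover of a dense open subset. The image $Z=\psi f(Z')$ is a coset $z+C$, and we may assume that $C\neq0$.

\emph{Reductions.} It suffices to show that $Z$ lies in a hypersurface $E\subset\cA_b$ of bounded degree. Indeed, let $E_1$ be an irreducible component of $\bigcap_{x\in C}(E-x)$. It is stable under $C$. By B\'ezout's theorem, $E_1$ has bounded degree, and hence so does its stabilizer $\bigcap_{x\in E_1}(E_1-x)$. The identity component of this stabilizer is a proper abelian subvariety containing $C$.

Treating the components separately, we may assume that the generic fiber $V$ of $\cV$ is geometrically integral. Spread out the data of Theorem~\ref{thm:Kaw}. After composition with an isogeny, $f$ lifts to $\tilde V_b$ and gives a morphism to $V_{0,b}$. Hypersurfaces of bounded degree in the quotient abelian variety pull back to hypersurfaces of bounded degree. So we may assume that $V$ is of general type. Since $\psi$ is finite, $f$ factors through a quotient of $Z'$ that is finite over $Z$. So we may also assume that $Z'\to Z$ is finite, hence \'etale.

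\emph{A section with poles along the ramification.} Let $R$ be the reduced branch divisor of $V$, with equation $r$. The canonical class of $V$ is represented by the ramification divisor, which is at most $\psi^*R$. As $V$ is of general type, there are an integer $m$ and a non-zero rational section $s$ of $\psi^*H^{-1}$ such that $s$ is regular wherever $\psi$ is \'etale and $r^ms$ is regular everywhere. We shrink $B$ so that these properties hold on each fiber, each $\cV_b$ is normal and integral, each $R_b$ is reduced, and $\psi$ is \'etale outside $R$.

For $u\in\Lie\cA_b$, let $\partial_u$ be the corresponding invariant vector field. The conditions $r=\partial_ur=\dots=\partial_u^jr=0$ define a descending chain of closed subsets of the relative tangent bundle of $\cA$. This chain is stationary from some index $a$ on. So, if $r$ vanishes to finite order at a point of an integral curve of some $\partial_u$, that order is at most $a$.

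The divisor $R_b$ and the image of the zero locus of $r^ms$ have bounded degree, so we may assume that $Z$ lies in neither. We may also assume that no component of $R_b$ is stable under $C$, for otherwise $Z$ lies in a translate of that component. Let $\Gamma\subset Z'$ be the reduced polar divisor of $f^*s$. Choose $u\in\Lie C$ such that $\partial_u$ is not everywhere tangent to any component of $\Gamma$ or of $R_b$. This excludes only finitely many proper subspaces.

By the choice of $u$, the order of $f^*r$ along a component of $\Gamma$ can be read on an integral curve of $\partial_u$, so it is at most $a$. The poles of $f^*s$ therefore have order at most $ma$. Since $f^*s$ is a section of $H^{-1}$, taking degrees with respect to $H$ gives
\begin{equation}\label{eq:lower}
0<\deg Z'\leq ma\deg\Gamma.
\end{equation}

Let $g=\dim\cA_b$, and let $W\subset\cA_b$ be the reduced subscheme $\{r=\partial_ur=0\}$. It has dimension at most $g-2$ and belongs to a bounded family. We claim that $\psi f(\Gamma)\subset W$. Let $y\in\Gamma$ and $x=\psi f(y)$. Then $\psi$ is not \'etale at $f(y)$, so $x\in R_b$. If $\partial_ur(x)\neq0$, then $R_b$ is smooth at $x$, and near $f(y)$ the cover is obtained by extracting an $e$-th root of $r$ with $e\geq2$. Then $f^*r$ is an $e$-th power near $y$, which gives $\partial_ur(x)=0$ after all. This proves the claim.

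\emph{An auxiliary section.} There is a constant $c_1$ such that $h^0(W,H^\nu)\leq c_1\nu^{g-2}$ for all $\nu\geq1$. Fix $\nu>(ma+1)c_1$ and put $l=(ma+1)\nu$. We look for a section $t$ of $H^\nu$ on $\cA_b$ such that $t,\partial_ut,\dots,\partial_u^{l-1}t$ vanish on $W$, the derivatives being taken in any local trivialization. Once the earlier derivatives vanish on $W$, the next one restricts to a well-defined section of $H^\nu|_W$. Hence we are imposing at most $lc_1\nu^{g-2}<\nu^g$ linear conditions. Since $h^0(\cA_b,H^\nu)\geq\nu^g$, there is a solution $t\neq0$.

Suppose that $t$ does not vanish on $Z$. Then its pull-back to $Z'$ vanishes to order at least $l$ along every component of $\Gamma$, because $\partial_u$ is generically transverse to that component. This gives $(ma+1)\deg\Gamma\leq\deg Z'$, contradicting \eqref{eq:lower}. So $Z$ lies in the divisor of $t$, which has bounded degree.
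\end{proof}

\subsection{Moving along the fibers}

We need the following consequence of Theorem~\ref{thm:CDJLZ}; compare \cite[Lemma 2.2]{Xu}.

\begin{lemma}\label{lem:move}
Let $Z/K$ be an abelian variety with $Z(K)$ Zariski-dense, and let $Z^\circ$ be an open neighborhood of its origin $P$. Consider a finite quotient $G_Z$ of the \'etale fundamental group of $Z^\circ$. Let $N_Z\subset G_Z$ be the normal subgroup generated by the inertia groups along the prime divisors of $Z$. Then there is $Q\in Z^\circ(K)$ such that $D_Q$ is conjugate to $D_PN_Z$.
\end{lemma}

\begin{proof}
By purity, $G_Z/N_Z$ defines a torsor over all of $Z$. For a suitable $m$, its pull-back by $[m]$ is geometrically trivial, and so comes from $\operatorname{Spec}K$. Hence $D_QN_Z$ is conjugate to $D_PN_Z$ for all $Q\in mZ(K)\cap Z^\circ$. The subgroups of $G_Z$ that do not contain $N_Z$ correspond to ramified covers of $Z$. Theorem~\ref{thm:CDJLZ}, with $\Omega=mZ(K)$, gives such a $Q$ that lifts to none of them. Then $D_Q\supset N_Z$.
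\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
Let $X^\circ\subset X$ be a dense open subset over which $L$ is unramified. We must find $P\in X^\circ(K)$ with $D_P\supset N$, and we are free to shrink $X^\circ$. After shrinking the $B_i$, we spread out $T_i$, $A_i$ and $\alpha_i$ to a torsor $\cT_i$, an abelian scheme $\cA_i$ with a relatively very ample bundle, and a morphism $\cT_i\to\cA_i$. We regard $X^\circ$ as an open subset of each $\cT_i$.

For a subgroup $D\subset G$, let $\cV_{i,D}$ be the normalization of $\cT_i$ in $L^D$. Suppose that $N_i\not\subset D$. The geometric components of the generic fiber of $\cV_{i,1}$ are permuted transitively by $\Gal(\bar k_i/k_i)$, whose action commutes with that of $G$. So the same inertia groups occur on each component, and one of them is not contained in $D$. It follows that every geometric component of the generic fiber of $\cV_{i,D}$ is ramified over $T_i$. Proposition~\ref{prop:uniform} therefore applies to $\cV_{i,D}$, after an \'etale base change that trivializes the torsor. We shrink the $B_i$ accordingly, and let $c\geq1$ be a constant that works for all these pairs $(i,D)$.

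The abelian subvarieties of degree at most $c$ in the fibers of $\cA_i$ have finitely many Hilbert polynomials, and they do not deform within a fiber. So they are parametrized by a quasi-finite $B_i$-scheme. After shrinking $B_i$ again, they are all specializations of finitely many abelian subvarieties $C\subset A_{i,\bar k_i}$. For each $i$ and each such $C\neq A_{i,\bar k_i}$, consider the marked variety $(A_i/C,\sigma)$, where $\sigma$ is the image under $\alpha_i$ of the generic point of $X$. We shrink $X^\circ$ so that it lies over the new $B_i$ and all these pairs spread out over it. Call $P\in X^\circ(K)$ \emph{good} if all of them survive at $P$.

Good points exist by Proposition~\ref{prop:nontorsion}. Choose a good point $P$ such that $D=D_P$ has maximal order, and suppose that $N_i\not\subset D$ for some $i$. Put $b=\pi_i(P)$. Let $C_P$ be the identity component of the Zariski closure of $\Z\alpha_i(P)$ in $\cA_{i,b}$. Since $P$ is good,
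\begin{equation}\label{eq:good}
C_P\text{ lies in no proper abelian subvariety of }\cA_{i,b}\text{ of degree at most }c.
\end{equation}
The coset $Z=P+C_P\subset\cT_{i,b}$ is an abelian variety with origin $P$ and Zariski-dense rational points. Let $G_Z\supset D$ be the monodromy group of $L$ over $Z^\circ=Z\cap X^\circ$, and let $N_Z\subset G_Z$ be as in Lemma~\ref{lem:move}.

We claim that $N_Z\not\subset D$. Otherwise the cover $Z'\to Z$ corresponding to $D\subset G_Z$ is \'etale, so its geometric components are abelian varieties. Over $Z^\circ$ it maps to $\cV_{i,D}$. This map extends to $Z'$, because $Z'$ is normal and $\cV_{i,D}$ is finite over $\cT_i$. Proposition~\ref{prop:uniform} then contradicts \eqref{eq:good}.

Finally, let $L'$ be the compositum of $L$ and of the extensions given by Lemma~\ref{lem:persist} for our marked varieties at $P$. Apply Lemma~\ref{lem:move} to the monodromy of $L'$ over $Z^\circ$. The resulting point $Q\in X^\circ(K)$ is good, by Lemma~\ref{lem:persist}. Its decomposition group in $G$ is conjugate to $DN_Z$, which is strictly larger than $D$. This contradicts the choice of $P$.
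\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The fibrations are transitive. Indeed, suppose that a non-constant function $u$ lies in every $\bar K(B_i)$. For general $\lambda\in\bar K$, the double cover given by $\sqrt{u-\lambda}$ is ramified. But $u-\lambda$ is a unit along every horizontal divisor, which contradicts (H).

Let $Y_j\to X$ be finitely many ramified covers. Choose a finite Galois extension $L/k$ containing their function fields $L^{G_j}$. By purity, $L^{N_i}$ defines an \'etale cover of the proper variety $T_i$. So it is unramified at every discrete valuation of $k$ that is trivial on $k_i$. Hence $L^N$ is unramified along all horizontal divisors, and by (H) it defines an \'etale cover of $X$. It follows that no $G_j$ contains $N$. As $N$ is normal, a point with $D_P\supset N$ lifts to none of the $Y_j$. Such points are Zariski-dense by Theorem~\ref{thm:galois}.

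If $X_{\bar K}\setminus F$ is simply connected, then (H) holds and $X_{\bar K}$ is simply connected. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We show that every prime divisor is horizontal. If one is not, the sum $E$ of its Galois conjugates is a non-zero effective divisor that misses the general fiber of each $\pi_i$. Let $L_i$ be the pull-back of an ample class on $B_i$. It suffices to prove that $E$ is numerically trivial.

(a) The classes $L_1$ and $L_2$ are independent, since otherwise the two morphisms would contract the same curves and would coincide. Write $E\equiv a_1L_1+a_2L_2$. On a general fiber of $\pi_1$, the classes $E$ and $L_1$ are trivial. The class $L_2$ is not, because an ample class is a combination of $L_1$ and $L_2$. So $a_2=0$, and likewise $a_1=0$.

(b) Lagrangian fibrations are abelian fibrations \cite{Mat}. Choose finitely many whose classes span $\NS(X)_\Q$. If $\dim X=2e$ and $H$ is ample, then $E\cdot L_i^e\cdot H^{e-1}=0$. By the Fujiki relation, $E$ is orthogonal to each $L_i$ for the Beauville--Bogomolov form, which is non-degenerate on $\NS(X)_\Q$. So $E\equiv0$. Since $X_{\bar K}$ is simply connected, the WHP gives the HP.
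\end{proof}

\begin{remark}\label{rmk:IGP}
Let $V$ be a faithful representation of a finite group $G$ over $K$, with $\dim V\geq2$, and let $X$ be a smooth projective model of $(V\times V)/G$. It is unirational, so it is simply connected and has dense rational points. By Hilbert's Theorem 90, each of the two projections makes $X$ birational to an affine space over $V/G$. Pencils of plane cubics in these affine spaces give a transitive finite family of elliptic fibrations on $X$. If transitivity could replace (H) in Theorem~\ref{thm:main}, then $X$ would have the HP, and $G$ would be a Galois group over $K$.
\end{remark}

\section{K3 surfaces with the Hilbert Property}\label{sec:K3}

Let $S$ be a complex projective K3 surface, $\Lambda=\NS(S)$, and $\Delta$ the union of the curves contracted by every elliptic fibration of $S$. We prove the following result.

\begin{theorem}\label{thm:pi1}
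If $S$ has at least two elliptic fibrations and $\Lambda\not\cong U\oplus E_8\oplus E_8$, then $S\setminus\Delta$ has no non-trivial connected finite \'etale cover.
\end{theorem}

We use standard facts on K3 and elliptic surfaces from \cite{Huy,SS}. A \emph{root} is a vector of square $-2$, and a component of a fiber is \emph{simple} if it has multiplicity $1$. A non-zero nef class of square $0$ is a multiple of a fiber class, so it is orthogonal to the curves in $\Delta$. If there are two fibrations, then $\Delta$ is a finite union of $(-2)$-curves. It is stable under $\operatorname{Aut}(S)$ and contains no entire fiber.

\subsection{The diagram of a fibration}

Let $\pi$ be an elliptic fibration with fiber class $f$, and write $f\cdot\Lambda=d\Z$ with $d>0$. As in \cite{GM2}, we compare $\Lambda$ with the even overlattice $\Lambda'=\Lambda+\Z f'$, where $f'=f/d$. In each reducible fiber choose a simple component $e$. The \emph{nodes} of that fiber are $e'=e-(d-1)f'$ and the components other than $e$. They span the same extended Dynkin diagram as the components do, with isotropic vector $f'$.

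\begin{lemma}\label{lem:chamber}
There is a Weyl chamber of $\Lambda'$, contained in the nef cone of $S$, whose simple roots include all the nodes and a root $O$ with $O\cdot f'=1$.
\end{lemma}

\begin{proof}
By Riemann--Roch, a root of $\Lambda$ orthogonal to $f$ is, up to sign, supported on fibers. So the roots of $\Lambda'$ orthogonal to $f'$ form the affine root systems that have the nodes as bases. Choose $h\in\Lambda_\Q$ that is positive on $f'$ and on all nodes, with $h^2>0$.

Let $x\in\Lambda'$ be a root with $x\cdot f'\geq1$, and put $\beta=(x\cdot f')/(h\cdot f')$. The projection of $x$ to the span of $h$ and $f'$ has square $\beta(2x\cdot h-\beta h^2)\geq-2$. Hence $x\cdot h>-h\cdot f'$. After adding $(h\cdot f')f'$ to $h$, we may therefore assume that $h$ is positive on all such roots.

Take the chamber containing $h$. Every $(-2)$-curve is a positive root, so this chamber lies in the nef cone. Its closure contains $f'$, and the nodes are its simple roots orthogonal to $f'$. Finally, take a vector $x\in\Lambda'$ with $x\cdot f'=1$ and add a multiple of $f'$ to make it a root. This root is a sum of simple roots, one of which has product $1$ with $f'$.
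\end{proof}

Let $\cD$ be the diagram formed by $O$ and the nodes. In each fiber, $O$ is joined to exactly one node $a_0$, which has multiplicity $1$. The symmetries of an extended Dynkin diagram are transitive on such nodes, so $\cD$ does not depend on our choices up to isomorphism. If $d=1$, then the nodes are the components of the reducible fibers and $O$ is a section. By an \emph{affine subdiagram} we mean an induced subdiagram of $\cD$ that contains $O$ and is an extended Dynkin diagram.

\begin{lemma}\label{lem:affine}
Suppose that $\cD$ has an affine subdiagram $\Theta$. Then $S$ has a second elliptic fibration. If $d>1$, no simple component of a fiber of $\pi$ lies in $\Delta$. If $d=1$, then $\Theta$ is a fiber of an elliptic fibration, and no curve outside $\Theta$ that meets $\Theta$ lies in $\Delta$.
\end{lemma}

\begin{proof}
The positive isotropic combination $v$ of the vertices of $\Theta$ is non-negative on all simple roots, so it is nef. It satisfies $v\cdot f'>0$. If $d>1$, then $v\cdot e=v\cdot e'+(d-1)v\cdot f'>0$, and $e$ was an arbitrary simple component. The case $d=1$ is clear.
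\end{proof}

Call a reducible fiber \emph{large} if it is not of type $I_2$, $I_3$, $III$ or $IV$. We label the nodes of $I_m$ cyclically as $a_i$, $i\in\Z/m$. In $I_m^*$ we call the central chain $c_0,\dots,c_m$, with leaves $a_0$ and $a_1$ attached to $c_0$. In $IV^*$, $III^*$ and $II^*$ we denote nodes by their multiplicities. We write a diagram $\tilde E_8$ as (center; first arm; second arm; third arm), with arms of lengths $1$, $2$, $5$. The following affine subdiagrams will be used.
\begin{itemize}
\item[(D)] Given two large fibers, take in each a path from $a_0$ to a node with two further, non-adjacent neighbors. These paths, these neighbors and $O$ form a diagram of type $\tilde D$.
\item[(E1)] A fiber $I_m$ with $m\geq9$ gives $(a_0;\,O;\,a_{-1},a_{-2};\,a_1,\dots,a_5)$.
\item[(E2)] A fiber $I_m^*$ with $m\geq4$ gives $(c_0;\,a_1;\,a_0,O;\,c_1,\dots,c_5)$, with a leaf in place of $c_5$ if $m=4$.
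\item[(E3)] Suppose that there is a second large fiber, and let $x,y,z$ be an induced path in it with $x$ joined to $O$. A fiber $I_m^*$ with $m\geq1$ gives $(c_0;\,a_1;\,c_1,c_2;\,a_0,O,x,y,z)$, with a leaf in place of $c_2$ if $m=1$. A fiber $IV^*$ gives $(3;\,2;\,2,1;\,2,a_0,O,x,y)$. A fiber $III^*$ gives $(4;\,2;\,3,2;\,3,2,a_0,O,x)$. In the last two cases, a simple node of the fiber lies outside the subdiagram and is joined to it.
\end{itemize}

The Jacobian of $\pi$ is a K3 surface with the same fiber types as $\pi$. A non-zero torsion section $T$ of it is disjoint from the zero section, and the height formula reads
\begin{equation}\label{eq:contr}
\sum_\Phi\operatorname{contr}_\Phi(T)=4,
\end{equation}
where $\Phi$ runs over the reducible fibers. The local contribution is at most $m/4$ for $I_m$, $1+m/4$ for $I_m^*$, $4/3$ for $IV^*$ and $3/2$ for $III^*$. It is $0$ for $II^*$, and at most $2/3$ for a fiber that is not large.

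\begin{lemma}\label{lem:torsion}
If the Jacobian of $\pi$ has a non-zero torsion section, then $\cD$ has an affine subdiagram.
\end{lemma}

\begin{proof}
Four reducible fibers give a $\tilde D_4$ centered at $O$, and two large fibers give (D). In the remaining case, \eqref{eq:contr} shows that one fiber contributes at least $8/3$. Then (E1) or (E2) applies.
\end{proof}

\begin{lemma}\label{lem:E8}
Suppose that $d=1$, that $\pi$ has two fibers $\Phi,\Phi'$ of type $II^*$, and that $\Lambda$ has rank $>18$. Then some component of odd multiplicity of $\Phi$ or $\Phi'$ does not lie in $\Delta$.
\end{lemma}

\begin{proof}
Write $\Lambda=U\oplus E\oplus E'\oplus M$. Here $U=\langle f,O\rangle$, the lattices $E,E'\cong E_8$ are spanned by the components of $\Phi,\Phi'$ that miss $O$, and $M\neq0$. If $M$ contains a root, there is a third reducible fiber. Let $g$ be its component meeting $O$. Then $(O;\,g;\,1,2;\,1,2,3,4,5)$, with the last two arms in $\Phi$ and $\Phi'$, is an affine subdiagram. A component of multiplicity $3$ of $\Phi$ lies outside it and meets it, so we are done.

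Suppose now that $M$ has no roots. We use a Kneser neighbor step in $\Lambda_1=U\oplus E\oplus M$. Choose a primitive $w\in M$, and $y\in E$ with $y^2\in\{-2,-4\}$ and $4\mid y^2+w^2$. The vector
\[
v=-\tfrac14(y^2+w^2)f+2(O+f)+y+w
\]
is primitive and isotropic. The vectors $x-\frac12(x\cdot y)f$, with $x\in E$ and $x\cdot y$ even, are orthogonal to $v$. They form a lattice isomorphic to $E_7\oplus A_1$ or $D_8$. Its image in $(v^\perp\cap\Lambda_1)/\Z v$ is primitive, as one sees by looking at $M$-components and using that $w$ is primitive. On the other hand, the only primitive sublattice of rank $8$ spanned by roots in $(f^\perp\cap\Lambda_1)/\Z f\cong E\oplus M$ is $E$. So no isometry of $\Lambda_1$ sends $v$ to $f$.

Next, if a $(-2)$-curve $C$ is negative on a vector $v_1\in\Lambda_1$ of the closed positive cone, then $C\in\Lambda_1$. Indeed, write $C=x+z$ with $x\in\Lambda_1$ and $z\in E'$, and suppose that $z\neq0$. Then $x^2\geq0$ and $x\cdot f\geq0$. If $x\cdot f>0$, then $x$ lies in the closed positive cone. If $x\cdot f=0$, then $C$ is vertical and $x=(C\cdot O)f$, with the same conclusion. In both cases $C\cdot v_1=x\cdot v_1\geq0$, a contradiction.

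Hence reflections in curves of $\Lambda_1$ take $v$ to a nef class $v'\in\Lambda_1$, and $v'\neq f$. The simple component of $\Phi'$ lies in $f+E'$, so its product with $v'$ is $f\cdot v'>0$.
\end{proof}

\subsection{Covers unramified outside $\Delta$}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Suppose that there is a non-trivial cover. Then there is a Galois cover $Y\to S$, unramified outside $\Delta$, whose group $G$ is simple. For each elliptic fibration, the geometric monodromy of $Y$ over the generic fiber is an abelian normal subgroup of $G$. So it is either trivial or equal to $G\cong\Z/p$.

\emph{Case 1: the monodromy is trivial for some fibration $\pi$.} Then $Y$ is birationally the pull-back of a $G$-cover of $\PP^1$, which has at least two branch points. Let $\Phi,\Phi'$ be the fibers over two of them. A component of $\Phi$ or $\Phi'$ lies in $\Delta$ whenever its multiplicity is not divisible by the corresponding ramification index. In particular, all their simple components lie in $\Delta$. So $\Phi$ and $\Phi'$ are non-reduced, hence large. By (D) and Lemma~\ref{lem:affine}, we have $d=1$.

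If one of the two fibers is of type $I_m^*$, choose in (D) the path that ends at $c_m$, together with two leaves attached to $c_m$. The remaining leaf meets the subdiagram, contradicting Lemma~\ref{lem:affine}. The types $IV^*$ and $III^*$ are excluded in the same way by (E3). So both fibers are of type $II^*$.

Now (D) is a $\tilde D_{16}$, and in each fiber it omits and meets a component of multiplicity $2$. Hence both ramification indices equal $2$, and all components of odd multiplicity lie in $\Delta$. By Lemma~\ref{lem:E8}, $\Lambda$ has rank $18$. Thus $\Lambda\cong U\oplus E_8\oplus E_8$, which we have excluded.

\emph{Case 2: the monodromy is $\Z/p$ for every fibration.} The cover is given by a relation
\[
\sum_Cb(C)\,C\sim p\mathcal L,\qquad b(C)\in\{0,\dots,p-1\},
\]
where the support $\mathcal B$ of $b$ lies in $\Delta$. It is non-empty because $S$ is simply connected. On the generic fiber of any fibration, $\mathcal L$ defines a section $T$ of order $p$ of the Jacobian. Torsion sections inject into the component group of an additive fiber. So no fibration of $S$ has a fiber of type $II^*$.

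Fix a fibration $\pi$. We claim that $\mathcal B$ contains a simple component of every fiber $\Phi$ that it meets. Otherwise $\frac1p\sum_{C\subset\Phi}b(C)C$ lies in the dual of the finite root lattice of $\Phi$, and it is orthogonal to the minuscule weights. These represent all non-zero classes of the discriminant group. So the vector lies in the root lattice itself, and $b$ vanishes on $\Phi$. This proves the claim.

By Lemmas~\ref{lem:torsion} and \ref{lem:affine}, it follows that $d=1$. We identify $S$ with its Jacobian, with zero section $O$. Since there are no fibers of type $II^*$, none of (E1), (E2), (E3) can occur in $\cD$.

Let $\mathcal S$ be the set of fibers in which $T$ and $O$ meet different components. For $\Phi\in\mathcal S$, the restriction of $b$ to $\Phi$ is not proportional modulo $p$ to the vector of multiplicities. Otherwise $\mathcal L$ would have the same degrees on the components of $\Phi$ as an integral vertical divisor, and $T$ would be trivial in the component group.

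Let $\Phi\in\mathcal S$ be reduced, with $m$ components $a_i$. Then $p\mid m$, and intersecting the relation with the $a_i$ gives $b(a_i)\equiv\beta_0+\beta_1i\pmod p$, with $\beta_1\not\equiv0$. So $\mathcal B$ contains all components of $\Phi$ except those in one residue class modulo $p$. Translation by $T$ is an automorphism of $S$ that rotates the $a_i$ with order $p$. If $p^2\nmid m$, it moves this residue class, and then $\Phi\subset\Delta$, which is impossible. Hence $p^2\mid m$.

In particular, all fibers in $\mathcal S$ are large. As (E1) and (E2) do not occur, each of them contributes at most $2$ to \eqref{eq:contr}. So $\mathcal S$ contains two fibers $\Phi,\Phi'$. As (E3) does not occur either, $\Phi$ is of type $I_0^*$, $I_4$ or $I_8$, and $p=2$. In each case we find a curve of $\mathcal B$ that contradicts Lemma~\ref{lem:affine}, or its analogue for a cycle of curves.
\begin{itemize}
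\item Let $\Phi$ be of type $I_0^*$. Intersecting the relation with the components shows that $\mathcal B$ contains an even, non-zero number of leaves. One of them differs from $a_0$, and we choose (D) so as to omit it.
\item Let $\Phi$ be of type $I_m$, and suppose that $\mathcal B$ contains the $a_i$ with $i$ even. The diagram (D) through $a_{\pm1}$ omits and meets $a_2$.
\item Let $\Phi$ be of type $I_m$, and suppose that $\mathcal B$ contains the $a_i$ with $i$ odd. The curves $O,a_0,\dots,a_{m/2},T$, together with a shortest path in $\Phi'$ from $T$ back to $O$, form an induced cycle. This cycle is a fiber of an elliptic fibration, and it omits and meets $a_{-1}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Since $\Pic(S)=\Pic(S_{\bar K})$, every elliptic fibration of $S_{\bar K}$ is defined over $K$. Choose finitely many of them whose common vertical locus is $\Delta$. They satisfy (H) by Theorem~\ref{thm:pi1}. As $S_{\bar K}$ is simply connected, Theorem~\ref{thm:main} gives the HP.
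\end{proof}

\begin{remark}
In \cite[Conjecture 1.4]{GM1} it is predicted that the curves in $\Delta$ span a primitive sublattice of $\Lambda$ whenever $\operatorname{Aut}(S)$ is infinite. This follows for all elliptic K3 surfaces in characteristic $0$. Suppose first that there are at least two fibrations. A failure of primitivity would give a cyclic cover unramified outside $\Delta$. By Theorem~\ref{thm:pi1} this forces $\Lambda\cong U\oplus E_8\oplus E_8$, and then $\operatorname{Aut}(S)$ is finite. If there is only one fibration, the quotient of $f^\perp$ by the sublattice is the Mordell--Weil group of the Jacobian. This group is torsion-free by Lemmas~\ref{lem:torsion} and \ref{lem:affine}.
\end{remark}

\begin{remark}
The exception in Theorem~\ref{thm:pi1} is necessary. If $\Lambda\cong U\oplus E_8\oplus E_8$, the $(-2)$-curves of $S$ are the $19$ vertices of $\cD$ for a fibration with two fibers of type $II^*$ \cite{Vin}. There is exactly one other fibration, given by the subdiagram $\tilde D_{16}$, and this subdiagram contains all components of odd multiplicity of the two fibers. So the double cover of $\PP^1$ branched at these two fibers pulls back to a cover of $S$ that is unramified outside $\Delta$. We do not know the answer to Question~\ref{q:CZ} for these surfaces.
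\end{remark}

\end{document}
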